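\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z_+}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Ross's Conjecture at Individual Stations of\\ Jackson Networks with Bursty Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Queueing networks are commonly dimensioned with Jackson's product form, which assumes Poisson input, although real traffic is bursty. Ross's conjecture, proved by Rolski for a single-server queue, states that a fluctuating arrival rate can only increase the mean delay. Its known extensions to networks concern the total population, and do not say whether the product form is a lower bound at \emph{each} station. This work answers that question for the two standard models of bursty traffic. For \emph{Poisson cluster} arrivals, which include batch, Hawkes and shot-noise traffic, the answer is positive under arbitrary routing. It is proved that the network state left behind by a departing customer stochastically dominates the stationary state. Consequently, all joint tail probabilities of a network of single-server stations are at least their product-form values, and the Erlang C law is a stochastic lower bound on the waiting time at every multi-server station. These bounds are the best possible for given arrival rates. For \emph{Cox} arrivals, the answer is negative: an exponential tandem with sinusoidal arrival rates is constructed, whose last station has a strictly smaller mean delay than under Poisson input.
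\end{abstract}

\section{Introduction}
The Jackson network \cite{Jackson,Kelly} is the basic model for the performance analysis of communication, computer and service systems. Under Poisson input, its stationary queue lengths are independent, and each is distributed as in an isolated birth--death queue. Most traffic, however, is not Poisson: packets come in trains, and requests trigger further requests. The product form is then lost, but it is often used anyway, in the belief that it underestimates congestion.

For a single queue, this belief was formulated by Ross \cite{Ross}. He conjectured that replacing a Poisson stream with a stationary doubly stochastic Poisson (Cox) stream of the same rate cannot decrease the mean delay, and Rolski \cite{Rolski} proved it. In a network, buffers and servers are assigned station by station, so the comparison is needed at each station. It does not follow from the single-queue result. An internal station sees traffic which has been smoothed, split and merged by other queues, and which may depend on its own past through feedback.

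In this paper, we settle this station-wise form of Ross's conjecture for Poisson cluster traffic and for Cox traffic. For cluster traffic, we prove it for every open Jackson network with concave nondecreasing service rates, assuming only that clusters have finite mean size. For single-server stations with loads $\rho_j$, we obtain
\begin{align}\label{headline}
\Prob(Q_1\geq n_1,\dots,Q_J\geq n_J)\geq\prod_{j=1}^J\rho_j^{n_j},\quad\forall n\in\Z^J.
\end{align}
The main step is an inequality version of Burke's theorem \cite{Burke}. We write the departure flow of a station as a sum of positive terms, one for each external arrival. We then bound the terms of each cluster by a derivative with respect to the position of that cluster in time, and integrate over this position. For Cox traffic, we show that the conjecture is false, even when the network has a single external stream.

Earlier comparisons of Ross type rely on convexity properties of the workload or of the total population. In \cite{CCP}, the total number of customers in a tandem with concave service rates is compared, in the increasing convex order, for a class of Cox inputs. In \cite{MS}, a general theory based on directional convexity is developed; see also \cite{MR}. In \cite{Shmalo}, Ross's second conjecture, on monotonicity in the speed of modulation, is disproved for a single queue. In contrast, we compare individual stations with their Poisson benchmark. The content of a downstream station is a difference of two total populations, so lower bounds on totals do not control it. To the best of our knowledge, the station-wise question was open for both traffic models.

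For networks with batch movements, geometric bounds have been obtained by modifying the dynamics until a product form appears. In \cite{MT}, extra arrivals at empty stations give an upper bound, and in \cite{Economou}, extra departures give a lower bound. Since $\Prob(Q_j\geq1)=\rho_j$, no geometric lower bound can have a parameter larger than $\rho_j$. Hence, for Jackson networks with batch arrivals, (\ref{headline}) dominates every geometric lower bound on the joint tails, and it also covers bursts which are spread over time. In \cite{KM}, tail decay rates are computed for two stations with batch arrivals. In \cite{TanXia}, the internal flows of a Jackson network with \emph{Poisson} input are shown to be Poisson cluster processes.

Our proofs build on two known techniques. One is the intertwining of a discrete gradient with a birth--death semigroup \cite{CJ}, for which we derive a network version that also applies to departure flows. The other is the Stein equation of a birth--death law \cite{BX}.

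Sec.~\ref{sec:model} describes the network and the traffic, and Sec.~\ref{sec:problem} states the problem. Cluster arrivals are analyzed in Sec.~\ref{sec:cluster}, and Cox arrivals in Sec.~\ref{sec:cox}. Sec.~\ref{sec:concl} gives concluding remarks. The longer proofs are collected in the appendices.

\section{System Model}\label{sec:model}

\begin{table}[t]
\caption{Main Notation}
\label{tab}
\centering\footnotesize
\begin{tabular}{|c|l|}
\hline
$\mu_j(n)$ & Service rate of station $j$ with $n$ customers\\\hline
$r_{jl}$ & Routing probability ($l=0$ is the exit)\\\hline
$\gamma_j$, $\lambda_j$ & External and total arrival rates at station $j$\\\hline
$G_{ji}$ & Mean number of visits to $i$, starting from $j$\\\hline
$\kappa$ & Intensity measure of the clusters\\\hline
$Q^t$, $Q$ & Transient and stationary queue-length vectors\\\hline
$\pi_j$ & Law of $Q_j$ under Poisson input\\\hline
\end{tabular}
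\end{table}

The network has $J$ stations with unlimited waiting room. Its state is the vector $x\in\Z^J$ of the numbers of customers present, and vectors are ordered componentwise. We write $e_1,\dots,e_J$ for the unit vectors, $e_0=0$, and $\mathbf 1\{\cdot\}$ for an indicator. Table~\ref{tab} lists the main symbols.

\subsection{Service and routing model}
In state $x$, station $j$ completes a service at rate $\mu_j(x_j)$, where $\mu_j$ is nondecreasing and $0=\mu_j(0)<\mu_j(1)$. A station with $m_j$ exponential servers of rate $\theta_j$ has $\mu_j(n)=\theta_j\min\{n,m_j\}$.

The served customer moves to station $l$ with probability $r_{jl}$, and exits with probability $r_{j0}$. The matrix $R=(r_{jl})_{j,l\geq1}$ has spectral radius less than one, and we let $G=(I-R)^{-1}$. If $\gamma_j$ is the mean external arrival rate at station $j$, then the total rates are $\lambda_i=\sum_j\gamma_jG_{ji}$.

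\begin{ass}\label{ass:stab}
$0<\lambda_j<\mu_j(\infty)\triangleq\sup_n\mu_j(n)$ for all $j$.
\end{ass}

\subsection{Traffic model}
A \emph{cluster} $C$ is a finite list of pairs $(u,j)$, where $u\geq0$ is an offset and $j$ is a station. If $C$ is born at time $s$, then each of its pairs produces an external arrival at station $j$ at time $s+u$. Let $n_j(C)$ be the number of pairs with station $j$.

\begin{definition}
The input is a \emph{Poisson cluster process} if the points $(s,C)$ form a Poisson process with intensity $\mathrm ds\,\kappa(\mathrm dC)$, where $\kappa$ is a finite measure and
\begin{align}\label{gamma}
\gamma_j=\int n_j(C)\,\kappa(\mathrm dC)<\infty,\quad\forall j.
\end{align}
It is a \emph{Cox process} if, given a stationary ergodic intensity $(a_1(t),\dots,a_J(t))$ with mean $\gamma$, the external streams are independent Poisson processes with these intensities.
\end{definition}

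\begin{remark}
The size, offsets and entry stations of a cluster may be arbitrarily dependent. Clusters of size one give Poisson input, and zero offsets give batch arrivals, possibly at several stations at once. Stationary linear Hawkes processes \cite{HO} and shot-noise Cox processes with finitely many shots per unit time are also included. Since no moment of the offsets is required, the traffic may be long-range dependent.
\end{remark}

\subsection{Network dynamics}\label{sec:dyn}
We use the basic coupling of \cite{Andjel}. Station $j$ has a unit-rate Poisson process of \emph{tokens} $(s,z)\in\mathbb R\times(0,\infty)$, each marked $l$ with probability $r_{jl}$, independently of everything else. The token moves a customer from $j$ to $l$ at time $s$ if $z\leq\mu_j(x_j)$.

Tokens preserve the order of states. Indeed, if $y\leq x$, then a token which acts on $y$ also acts on $x$, and a token at $j$ which acts only on $x$ requires $y_j<x_j$. Adding arrivals can therefore only increase the state.

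Under cluster input, let $Q^t$ be the state at time $0$ when only the clusters born in $[-t,0]$ are admitted. It has the law of the state at time $t$ when only the clusters born in $[0,t]$ are admitted. Following Loynes \cite{Loynes}, we define the stationary state as the increasing limit $Q=\lim_{t\to\infty}Q^t$. A network which is empty at time $-t$ and receives \emph{all} later arrivals lies between $Q^t$ and $Q$ at time $0$, so it has the same limit. The latter limit also defines $Q$ under Cox input.

\section{Product Form and Problem Statement}\label{sec:problem}
Under Poisson input with rates $\gamma_j$, the components of $Q$ are independent \cite{Jackson}, with laws
\begin{align}\label{pi}
\pi_j(n)=\pi_j(0)\prod_{l=1}^n\frac{\lambda_j}{\mu_j(l)},\quad n\in\Z.
\end{align}
We write $\pi_j(h)=\sum_n\pi_j(n)h(n)$. For concave service rates, the \emph{station-wise form of Ross's conjecture} is the assertion that bursty input with the same rates gives
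\begin{align}\label{conj}
\E[Q_j]\geq\sum_n n\,\pi_j(n),\quad\forall j.
\end{align}
By Little's law, this is equivalent to the same comparison for the mean delay per visit to station $j$.

The following proposition shows that clustering affects neither stability nor throughput.

\begin{propos}\label{prop:stab}
Under cluster input, $Q$ is almost surely finite, and $\E[\mu_j(Q_j)]=\lambda_j$ for all $j$.
\end{propos}
\begin{IEEEproof}
The proof is in Appendix~B.
\end{IEEEproof}

Our approach to (\ref{conj}) starts from the following consequence of (\ref{pi}): under Poisson input,
\begin{align}\label{burke}
\E[\mu_i(Q_i)f(Q-e_i)]=\lambda_i\E[f(Q)],\quad\forall f\geq0.
\end{align}
Here and below, terms with zero rate are omitted. Eq.~(\ref{burke}) says that a customer leaving station $i$ sees the other customers in equilibrium \cite{Burke,Kelly}. We will show that, under cluster input and for nondecreasing $f$, it becomes an inequality.

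\section{Analysis under Cluster Arrivals}\label{sec:cluster}
In Props.~\ref{prop:comm} and \ref{prop:det}, we decompose the departure flow for a deterministic sequence of arrivals. In Prop.~\ref{prop:finite}, we average over the clusters in a finite horizon. Theorem~\ref{thm:palm} is the resulting stationary inequality, and Theorems~\ref{thm:pf} and \ref{thm:wait} turn it into bounds on queue lengths and waiting times.

\subsection{Decomposition of the departure flow}
Consider two copies of the network driven by the same tokens, in states $y\leq x$. Between arrivals, the pair has generator
\begin{align*}
(AF)&(x,y)=\sum_{k=1}^J\sum_{l=0}^Jr_{kl}\\
\times\Big\{&\mu_k(y_k)\big[F(x{+}e_l{-}e_k,y{+}e_l{-}e_k)-F(x,y)\big]\\
+&\big[\mu_k(x_k){-}\mu_k(y_k)\big]\big[F(x{+}e_l{-}e_k,y)-F(x,y)\big]\Big\}.
\end{align*}
An arrival to the larger copy only, or to both copies, is described respectively by
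\begin{align*}
(U_jF)(x,y)&=F(x+e_j,y),\\
(V_jF)(x,y)&=F(x+e_j,y+e_j).
\end{align*}
We define the function $d_j(x)=\mu_j(x_j+1)-\mu_j(x_j)\geq0$ and the gradient $\nabla F=(\nabla_1F,\dots,\nabla_JF)$, where
\begin{align}
\nabla_i=U_i-\sum_{l=0}^Jr_{il}U_l.
\end{align}
On vector functions $\phi=(\phi_1,\dots,\phi_J)$, the operators $U_j$ and $V_j$ act componentwise, and we define
\begin{align}\label{Ahat}
(\hat A\phi)_i=A\phi_i-d_i\phi_i+\sum_{l=1}^Jr_{il}d_l\phi_l.
\end{align}
The values of $AF$ and $\hat A\phi$ at a state involve only states with no more customers. Hence, $e^{uA}$ and $e^{u\hat A}$ are given by exponentials of finite matrices.

All these operators preserve the functions of $x$ alone, on which $U_j=V_j$. For such functions we also define
\begin{align}
(S_kF)(x)=\mu_k(x_k)F(x-e_k),\quad\delta\phi=\sum_{k=1}^JS_k\phi_k.
\end{align}
Thus $\delta\phi$ is the rate of service completions, weighted by a function of the station and of the state left behind.

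\begin{propos}\label{prop:comm}
For $u\geq0$, $e^{u\hat A}$ preserves nonnegativity, and
\begin{align}
AU_j-U_jA=d_j\nabla_j,\qquad\nabla e^{uA}=e^{u\hat A}\nabla.\label{c1}
\end{align}
Moreover, if $\phi$ depends on $x$ alone, then
\begin{align}
U_j\delta\phi=\delta U_j\phi+d_j\phi_j,\qquad e^{uA}\delta\phi=\delta e^{u\hat A}\phi.\label{c2}
\end{align}
\end{propos}
\begin{IEEEproof}
The off-diagonal entries of $\hat A$ are nonnegative, which gives the first claim.

The expressions $U_jAF$ and $AU_jF$ differ only in the rate of service at station $j$ of the larger copy alone, which is higher by $d_j$ in the former. Hence $U_jAF-AU_jF=-d_j\nabla_jF$. Taking linear combinations,
\begin{align*}
\nabla_iAF=A\nabla_iF-d_i\nabla_iF+\sum_{l\geq1}r_{il}d_l\nabla_lF.
\end{align*}
This is $\nabla A=\hat A\nabla$, and the exponential series gives (\ref{c1}).

On functions of $x$ alone, we have $A=-\sum_iS_i\nabla_i$, $S_iS_k=S_kS_i$ and $U_jS_k=S_kU_j+\mathbf 1\{j=k\}d_j$. The last relation gives the first identity in (\ref{c2}). Using it in $A\delta\phi=-\sum_iS_i\nabla_i\delta\phi$, we find
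\begin{align*}
A\delta\phi=-\sum_{i,k}S_iS_k\nabla_i\phi_k-\sum_iS_i\Big(d_i\phi_i-\sum_{l\geq1}r_{il}d_l\phi_l\Big).
\end{align*}
Since $S_i$ and $S_k$ commute, the first term equals $\sum_kS_kA\phi_k$. Therefore $A\delta\phi=\delta\hat A\phi$, which completes (\ref{c2}).
\end{IEEEproof}

The essential point is that the \emph{same} positive semigroup appears in (\ref{c1}) and in (\ref{c2}). To exploit this, fix a horizon $t$ and deterministic arrivals at stations $j_1,\dots,j_K$, at times
\begin{align*}
0=t_0\leq t_1\leq\dots\leq t_K<t_{K+1}=t.
\end{align*}
Let $B\subseteq\{1,\dots,K\}$. Starting empty, let $X$ be the state at time $t$, and let $Y$ be the state obtained when the arrivals in $B$ are deleted. Let $T_k=U_{j_k}$ for $k\in B$, and $T_k=V_{j_k}$ otherwise. With $P_k=e^{(t_{k+1}-t_k)A}$, we have
\begin{align}\label{product}
\E[F(X,Y)]=\big[P_0T_1P_1\cdots T_KP_KF\big](0,0).
\end{align}
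With $\hat P_k=e^{(t_{k+1}-t_k)\hat A}$, we associate to the $k$th arrival the linear functional
\begin{align}\label{Phi}
\Phi_k^B(\phi)=\Big[&P_0T_1P_1\cdots T_{k-1}P_{k-1}\\
&\Big(d_{j_k}\big(\hat P_kT_{k+1}\hat P_{k+1}\cdots T_K\hat P_K\phi\big)_{j_k}\Big)\Big](0,0).\nonumber
\end{align}
If $\phi$ depends on $x$ alone, this does not depend on $B$, and we write $\Phi_k(\phi)$.

\begin{propos}\label{prop:det}$ $\\
P1) If $\phi\geq0$, then $\Phi_k^B(\phi)\geq0$.

\noindent P2) If $\phi$ depends on $x$ alone, then $\E[(\delta\phi)(X)]=\sum_{k}\Phi_k(\phi)$.

\noindent P3) For $k\in B$, the partial derivative of the right side of (\ref{product}) with respect to $t_k$ is $\Phi_k^B(\nabla F)$.
\end{propos}
\begin{IEEEproof}
Every factor in (\ref{Phi}) preserves nonnegativity, which gives P1.

For P2, put $F=\delta\phi$ in (\ref{product}) and move $\delta$ to the left using (\ref{c2}). Crossing $T_k$ produces the additional term $\Phi_k(\phi)$. The term left at the end is zero, because $\delta\psi$ vanishes at the empty state for every $\psi$.

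For P3, differentiation replaces $T_k$ with $AU_{j_k}-U_{j_k}A=d_{j_k}\nabla_{j_k}$. We then move $\nabla$ to the right, using (\ref{c1}) and the fact that $\nabla$ commutes with every $U_j$ and $V_j$.
\end{IEEEproof}

\subsection{Bounds on queue lengths and waiting times}
Taking $B$ to be one cluster at a time, and integrating over its birth time, yields the following inequality.

\begin{propos}\label{prop:finite}
Under cluster input, $\lambda_i(t)\triangleq\E[\mu_i(Q_i^t)]\leq\lambda_i$. For every nondecreasing $f:\Z^J\to[0,1]$,
\begin{align}\label{finite}
\E[\mu_i(Q_i^t)f(Q^t{-}e_i)]\geq\lambda_i\E[f(Q^t)]-(\lambda_i{-}\lambda_i(t)).
\end{align}
\end{propos}
\begin{IEEEproof}
The proof is in Appendix~A.
\end{IEEEproof}

\begin{thm}\label{thm:palm}
Under cluster input, for every station $i$ and every nondecreasing $f:\Z^J\to[0,\infty)$,
\begin{align}\label{palm}
\E[\mu_i(Q_i)f(Q-e_i)]\geq\lambda_i\E[f(Q)].
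\end{align}
\end{thm}
\begin{IEEEproof}
Suppose first that $f\leq1$, and let $t\to\infty$ in (\ref{finite}). Since $Q^t\uparrow Q$ and $Q$ is finite, both expectations converge monotonically, and $\lambda_i(t)\to\lambda_i$ by Prop.~\ref{prop:stab}. The general case follows by scaling and truncation.
\end{IEEEproof}

In words, the state of the \emph{whole} network left behind by a customer departing from any station is stochastically larger than the state at an arbitrary time. For single-server stations, let $\rho_i=\lambda_i/\theta_i$ and take $f(x)=\mathbf 1\{x\geq n\}$. Then
\begin{align}
\Prob(Q\geq n+e_i)\geq\rho_i\,\Prob(Q\geq n),
\end{align}
and (\ref{headline}) follows by induction. The next theorem treats general stations.

\begin{thm}\label{thm:pf}
Suppose that, for each $j$, the function $h_j:\Z\to[0,\infty)$ is constant or satisfies one of the following conditions:

\noindent H1) $h_j(n)=\mathbf 1\{n\geq k\}$, where $k\geq1$ and $\mu_j(k)=\mu_j(\infty)$;

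\noindent H2) $h_j$ is nondecreasing and convex, and $\mu_j$ is concave.

\noindent Then, under cluster input,
\begin{align}\label{pf}
\E\Big[\prod_{j=1}^Jh_j(Q_j)\Big]\geq\prod_{j=1}^J\pi_j(h_j).
\end{align}
In particular, (\ref{conj}) holds at every station with a concave service rate.
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~C.
\end{IEEEproof}

\begin{remark}
Poisson input gives equality in (\ref{palm}) and (\ref{pf}), so no better bounds depend only on the arrival rates. The restriction on $k$ in H1 cannot simply be dropped. At a station with $m_j$ servers, Prop.~\ref{prop:stab} gives $\sum_{k=1}^{m_j}\Prob(Q_j\geq k)=\lambda_j/\theta_j$ for every cluster input, so a strict increase at $k=m_j$ forces a decrease at some smaller $k$.
\end{remark}

The comparison also holds from the customers' point of view.

\begin{thm}\label{thm:wait}
Let station $i$ have $m_i$ servers of rate $\theta_i$ and serve in order of arrival. Under cluster input, the waiting time $W_i$ of a typical visit satisfies
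\begin{align}\label{erlang}
\Prob(W_i>w)\geq E_i\,e^{-(m_i\theta_i-\lambda_i)w},\quad\forall w\geq0,
\end{align}
where $E_i=\sum_{n\geq m_i}\pi_i(n)$ is the Erlang C probability.
\end{thm}
\begin{IEEEproof}
Let simultaneous arrivals enter one at a time, and regard immediate feedback as an exit followed by an entry. Entries which find $n$ customers alternate with exits which leave $n$ customers, so they have the same intensity. The total intensity is $\lambda_i$ by Prop.~\ref{prop:stab}. Hence the number $N$ found by a typical visit satisfies, for $k\geq m_i$,
\begin{align*}
\Prob(N\geq k)&=\lambda_i^{-1}\E[\mu_i(Q_i)\mathbf 1\{Q_i-1\geq k\}]\\
&\geq\Prob(Q_i\geq k)\geq\sum_{n\geq k}\pi_i(n),
\end{align*}
by Theorems~\ref{thm:palm} and \ref{thm:pf}. Given $N$, the wait is a sum of $(N-m_i+1)^+$ independent exponential variables of rate $m_i\theta_i$. Its tail is therefore at least the tail obtained when $N$ has law $\pi_i$, which is the right side of (\ref{erlang}).
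\end{IEEEproof}

\section{Counterexample under Cox Arrivals}\label{sec:cox}
Theorem~\ref{thm:pf} covers the Cox processes which are also cluster processes. We now show that it does not extend to all Cox processes.

Consider three single-server stations in tandem, $1\to2\to3$, with service rates $1$, $1$ and $\theta$. Let $\eta=1/16$, $\omega=\sqrt\epsilon$ with $0<\epsilon<1/8$, and
\begin{align}
\xi(t)=1+\eta\cos\omega t,\qquad\zeta(t)=2+\eta\sin\omega t.
\end{align}
The external intensities at the three stations are
\begin{align}\label{intens}
a_1=\epsilon(\xi+\dot\xi),\quad a_2=\epsilon(\zeta+\dot\zeta-\xi),\quad a_3=\epsilon(3-\zeta),
\end{align}
shifted by a common phase which is uniform over a period. Each has the form
\begin{align}\label{sinus}
a_j(t)=\epsilon\big(1+\mathrm{Re}(z_je^{\mathrm i\omega t})\big),\quad|z_j|\leq\sqrt2\,\eta.
\end{align}
The input is thus a Cox process with $\gamma_j=\epsilon$, and $\rho_3=3\epsilon/\theta$.

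\begin{thm}\label{thm:cox}
In this network, as $\epsilon\to0$,
\begin{align}\label{gap}
\lim_{\theta\to\infty}\theta^2\Big(\E[Q_3]-\frac{\rho_3}{1-\rho_3}\Big)=-\frac{3\eta^2}{16}\epsilon^{7/2}+O(\epsilon^4).
\end{align}
Hence (\ref{conj}) fails at station $3$ for every sufficiently small $\epsilon$ and, given $\epsilon$, every sufficiently large $\theta$. It also fails in a feedforward network of single-server and infinite-server stations fed by a single Cox stream.
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~D.
\end{IEEEproof}

\begin{remark}
The mechanism is analogous to geometric pumping in slowly driven Markov chains \cite{SN}. The loads of the first two stations travel slowly around a circle. Their joint law lags behind the product form, and this lag does not average out over a cycle. For the chosen orientation, closely spaced departures from station $2$ are rarer than in a Poisson stream with the same time-varying rate. The stream $a_3$ cancels the variation of that rate to leading order, so station $3$ sees traffic which is smoother than Poisson on its own time scale.
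\end{remark}

\section{Conclusions}\label{sec:concl}
We have determined whether bursty input makes every station of a Jackson network more congested than the product form predicts. For Poisson cluster traffic it does, under arbitrary routing, and the comparison extends from means to joint tails and waiting-time distributions. For Cox traffic it does not, since periodic modulation can reduce the mean delay at a downstream station. Our counterexamples use merging flows; we have not decided the special case of a tandem whose only input is a general Cox stream at the first station.

\section*{Appendix A: Proof of Prop.~\ref{prop:finite}}
Fix $i$ and $t$, and let $\Xi$ be the Poisson process of clusters born in $[0,t]$. It is almost surely finite. For $z\in\Z^J$, let $v(z)=\sum_jz_jG_{ji}$. Since $(I-R)G=I$,
\begin{align}\label{vgrad}
v(e_k)-\sum_{l=0}^Jr_{kl}v(e_l)=\mathbf 1\{k=i\}.
\end{align}

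\emph{Step 1: moving one cluster.} Fix a finite collection $\mathcal D$ of clusters with given birth times, and one more cluster $C$ born at $s\in[0,t]$. Counting the arrivals strictly before $t$, let $X$ and $Y$ be the states at time $t$ with and without $C$. Let $b(s)\in\Z^J$ count, by entry station, the customers of $C$ which arrive at or after $t$. We define
\begin{align}\label{Psi}
\Psi_f(s;C,\mathcal D)=\E\big[f(Y)\,v(X-Y+b(s))\big],
\end{align}
where the expectation is over the tokens.

The order of the arrivals, and the set of those which precede $t$, change at finitely many values of $s$. Between these values, $\Psi_f$ is a sum of entries of products of matrix exponentials, by (\ref{product}). At these values, it is continuous. Indeed, coinciding arrivals may be exchanged, because the operators $U_j$ and $V_l$ commute. Moreover, a customer whose arrival time reaches $t$ passes from $X-Y$ to $b(s)$, leaving their sum unchanged. Hence $\Psi_f$ is absolutely continuous in $s$.

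Let $B$ index the arrivals of $C$ before $t$, and let $F(x,y)=f(y)v(x-y+b)$. By (\ref{vgrad}), $\nabla F=f(y)e_i$. Thus, by P3 of Prop.~\ref{prop:det}, outside the exceptional values of $s$,
\begin{align}\label{deriv}
\partial_s\Psi_f=\sum_{k\in B}\Phi_k^B\big(f(y)e_i\big).
\end{align}
Since $0\leq f(y)\leq f(x)$ for $y\leq x$, P1 gives
\begin{align}\label{derivbound}
0\leq\partial_s\Psi_f\leq\sum_{k\in B}\Phi_k\big(f(x)e_i\big),
\end{align}
with equality on the right if $f\equiv1$.

\emph{Step 2: summing over the clusters.} Almost surely, no two clusters of $\Xi$ have a common arrival time, and no arrival occurs at $t$. We break ties within each cluster by the order of its list. Conditionally on $\Xi$, we apply P2 with $\phi=f(x)e_i$, group the arrivals by cluster, and use (\ref{derivbound}) for each group:
\begin{align*}
\E[\mu_i(Q^t_i)f(Q^t{-}e_i)\,|\,\Xi]\geq\!\!\sum_{(s,C)\in\Xi}\!\!\partial_s\Psi_f\big(s;C,\Xi\setminus\{(s,C)\}\big).
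\end{align*}
The Mecke formula \cite[Theorem 4.1]{LP} states that, for a Poisson process $\Xi$ with intensity measure $\nu$ and measurable $H\geq0$,
\begin{align*}
\E\sum_{p\in\Xi}H(p,\Xi\setminus\{p\})=\int\E[H(p,\Xi)]\,\nu(\mathrm dp).
\end{align*}
Applying it and integrating over $s\in[0,t]$, we obtain
\begin{align}\label{mecke}
&\E[\mu_i(Q^t_i)f(Q^t-e_i)]\nonumber\\
&\qquad\geq\int\E\big[\Psi_f(t;C,\Xi)-\Psi_f(0;C,\Xi)\big]\kappa(\mathrm dC),
\end{align}
again with equality if $f\equiv1$.

\emph{Step 3: the endpoints.} If $s=t$, then $X=Y$ and $b(t)=n(C)$. By (\ref{gamma}),
\begin{align*}
\int\E[\Psi_f(t;C,\Xi)]\,\kappa(\mathrm dC)=\lambda_i\E[f(Q^t)].
\end{align*}
The equality case of (\ref{mecke}) then reads
\begin{align*}
\int\E[\Psi_1(0;C,\Xi)]\,\kappa(\mathrm dC)=\lambda_i-\lambda_i(t),
\end{align*}
so that $\lambda_i(t)\leq\lambda_i$. Finally, $0\leq\Psi_f\leq\Psi_1$, and substitution in (\ref{mecke}) gives (\ref{finite}).
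\hfill$\blacksquare$

\section*{Appendix B: Proof of Prop.~\ref{prop:stab}}
We use only the bound $\lambda_j(t)\leq\lambda_j$ from Appendix~A. By monotone convergence and Assumption~\ref{ass:stab},
\begin{align}\label{tilde}
\tilde\lambda_j\triangleq\lim_{t\to\infty}\lambda_j(t)=\E[\mu_j(Q_j)]\leq\lambda_j<\mu_j(\infty).
\end{align}
If $\mu_j(\infty)=\infty$, this shows that $Q_j$ is almost surely finite.

If $\mu_j(\infty)<\infty$, it shows that $\Prob(Q_j=\infty)<1$. Let $Q(s)$ be the limit of Sec.~\ref{sec:dyn}, constructed at time $s$. In a bounded interval, only finitely many tokens can act at station $j$. The stationary process $\mathbf 1\{Q_j(s)=\infty\}$ is therefore nondecreasing, hence almost surely constant in $s$. The Poisson processes of clusters and tokens are jointly ergodic under time shifts, so $\Prob(Q_j=\infty)\in\{0,1\}$. Thus $Q_j$ is again finite.

Counting entries and exits at station $j$ gives
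\begin{align}\label{flow}
\frac{\E[Q_j^t]}{t}=&\int\sum_{u:(u,j)\in C}\Big(1-\frac ut\Big)^+\kappa(\mathrm dC)\nonumber\\
&+\frac1t\int_0^t\Big(\sum_k\lambda_k(s)r_{kj}-\lambda_j(s)\Big)\mathrm ds,
\end{align}
where pairs are counted with multiplicity. The right side tends to $\gamma_j+\sum_k\tilde\lambda_kr_{kj}-\tilde\lambda_j$.

On the left, $Q_j^t/t\leq Q_j/t\to0$ almost surely. Also $Q_j^t\leq N_t$, the total size of the clusters born in $[-t,0]$, and $N_t/t$ converges in $L^1$ by the law of large numbers. By uniform integrability, the left side of (\ref{flow}) tends to zero. Hence $\tilde\lambda=\gamma+\tilde\lambda R$, that is, $\tilde\lambda=\lambda$.
\hfill$\blacksquare$

\section*{Appendix C: Proof of Theorem~\ref{thm:pf}}
A nonnegative, nondecreasing, convex function on $\Z$ is a series with nonnegative coefficients in the functions $1$ and $(n-k)^+$, $k\geq0$. Both sides of (\ref{pf}) are multilinear, so under H2 we may assume $h_j(n)=(n-k)^+$.

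Fix a station $i$ with nonconstant $h_i$, drop its index from $h_i,\mu_i,\lambda_i,\pi_i$, and let $\bar h=\pi(h)$. As in \cite{BX}, the function
\begin{align}\label{g}
g(n)&=\frac1{\lambda\pi(n)}\sum_{m\leq n}\pi(m)(\bar h-h(m))\nonumber\\
&=\frac1{\lambda\pi(n)}\sum_{m>n}\pi(m)(h(m)-\bar h)
\end{align}
solves the Stein equation
\begin{align}\label{stein}
h(n)+\lambda g(n)=\bar h+\mu(n)g(n-1),
\end{align}
because $\lambda\pi(n-1)=\mu(n)\pi(n)$. Since $h$ is nondecreasing, for each $n$ one of the sums in (\ref{g}) has only nonnegative terms, so $g\geq0$. We claim that $g$ is nondecreasing and that $g\leq c(1+h)$ for a constant $c$.

Under H1, for $n\leq k-1$, the first expression in (\ref{g}) gives
\begin{align*}
g(n)=\frac{\bar h}{\lambda}\sum_{q=0}^n\prod_{l=n-q+1}^n\frac{\mu(l)}{\lambda},
\end{align*}
which is nondecreasing in $n$. For $n\geq k-1$, the second expression gives the constant $(1-\bar h)/(\mu(k)-\lambda)$. The claim follows in this case.

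Under H2, the ratio $\pi(n+1)/\pi(n)$ is eventually bounded by a number less than one. The second expression in (\ref{g}) then shows that $g$ grows at most linearly, which gives the bound. For monotonicity, let $\Delta(n)=g(n+1)-g(n)$. Taking differences in (\ref{stein}),
\begin{align*}
\lambda\Delta(n)&=\mu(n)\Delta(n-1)+s(n),\\
s(n)&\triangleq[\mu(n{+}1)-\mu(n)]g(n)-[h(n{+}1)-h(n)].
\end{align*}
Suppose that $n_0$ is the first index with $\Delta(n_0)<0$. Then $s(n_0)<0$. Whenever $\Delta(n)<0$, we have $s(n+1)\leq s(n)$, because $g\geq0$, $\mu$ is concave and nondecreasing, and $h$ is convex. By induction, $\lambda\Delta(n)\leq s(n_0)$ for all $n>n_0$. This contradicts $g\geq0$, and the claim is established.

Now let $H\geq0$ be a bounded nondecreasing function of the coordinates other than $i$. Theorem~\ref{thm:palm}, with $f(x)=g(x_i)H(x)$, and (\ref{stein}) give
\begin{align*}
&\E[h(Q_i)H(Q)]+\lambda\E[g(Q_i)H(Q)]\\
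&\qquad\geq\bar h\,\E[H(Q)]+\lambda\E[g(Q_i)H(Q)].
\end{align*}
If $\E[h(Q_i)H(Q)]$ is finite, so is $\E[g(Q_i)H(Q)]$, and we may cancel it. Whether or not it is finite, we conclude that
\begin{align}\label{peel}
\E[h(Q_i)H(Q)]\geq\bar h\,\E[H(Q)].
\end{align}
By truncation, (\ref{peel}) also holds for unbounded $H$. Applying it to one factor at a time proves (\ref{pf}).
\hfill$\blacksquare$

\section*{Appendix D: Proof of Theorem~\ref{thm:cox}}
Given the phase, the network started in the remote past is a Markov chain whose law is periodic in time. Stationary expectations are averages over one period, which we denote by $\av{\cdot}$. Let
\begin{align*}
p_{mn}(t)&=\Prob(Q_1(t)\geq m,\,Q_2(t)\geq n),\\
q_n(t)&=\Prob(Q_3(t)\geq n).
\end{align*}
Since $a_j\leq2\epsilon$, the state is dominated by that of the network with Poisson input of rate $2\epsilon$ at each station. For $\theta\geq1$, this yields
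\begin{align}\label{apriori}
p_{mn}\leq(2\epsilon)^m(4\epsilon)^n,\qquad q_n\leq(6\epsilon/\theta)^n.
\end{align}
In this appendix we write
\begin{align*}
x=p_{10},\quad y=p_{01},\quad\sigma_{mn}=p_{mn}-x^my^n.
\end{align*}
These functions do not depend on $\theta$. They satisfy $\sigma_{mn}=O(\epsilon^{m+n})$, and $\sigma_{mn}=0$ if $m+n\leq1$.

\emph{Step 1: the limit $\theta\to\infty$.} Flow balance gives $\av y=2\epsilon$ and $\av{q_1}=\rho_3$. Let $r=\Prob(Q_2\geq1,Q_3\geq1)$. The time derivative of $\E[(Q_3-1)^+]$ is $a_3q_1+r-\theta q_2$, so
\begin{align}\label{q2}
\theta\av{q_2}=\av{a_3q_1+r}.
\end{align}
By (\ref{apriori}), $q_1$ and $\theta q_2$ are $O(1/\theta)$. Hence the forward equations give
\begin{align*}
\dot q_1&=a_3+y-\theta q_1+O(1/\theta),\\
\dot r&=a_3y+p_{02}-\theta r+O(1/\theta).
\end{align*}
We multiply the first equation by $a_3$, add the second, and average, noting that $\av{a_3\dot q_1}=-\av{\dot a_3q_1}=O(1/\theta)$. With (\ref{q2}), this gives
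\begin{align*}
\theta^2\av{q_2}\to\av{(a_3+y)^2}+\av{\sigma_{02}}.
\end{align*}
Since $\E[Q_3]=\rho_3+\av{q_2}+O(\theta^{-3})$ and $\av{a_3+y}=3\epsilon$, the limit in (\ref{gap}) equals
\begin{align}\label{D}
\av{(a_3+y-3\epsilon)^2}+\av{\sigma_{02}}.
\end{align}

\emph{Step 2: equations for the first two stations.} For $m,n\geq1$, the forward equations are
\begin{align*}
\dot p_{m0}&=a_1(p_{m-1,0}-p_{m0})+p_{m+1,0}-p_{m0},\\
\dot p_{0n}&=a_2(p_{0,n-1}-p_{0n})+p_{1,n-1}-p_{1n}+p_{0,n+1}-p_{0n},\\
\dot p_{mn}&=a_1(p_{m-1,n}-p_{mn})+a_2(p_{m,n-1}-p_{mn})\\
&\quad+p_{m+1,n-1}+p_{m,n+1}-2p_{mn}.
\end{align*}
Let $\alpha=(a_1-x)(1-x)$ and $\beta=(a_2+x-y)(1-y)$. If each $p_{kl}$ is replaced with $x^ky^l$, the three right sides become $\alpha x^{m-1}$, $\beta y^{n-1}$ and $\alpha x^{m-1}y^n+\beta x^my^{n-1}$.

We abbreviate $u=\sigma_{20}$, $v=\sigma_{11}$ and $w=\sigma_{02}$. The equations for $p_{10}$ and $p_{01}$ are
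\begin{align}\label{first}
\dot x=\alpha+u,\qquad\dot y=\beta-v+w.
\end{align}
Using (\ref{first}) to eliminate $\alpha$ and $\beta$, we get the exact equations
\begin{align}
\dot u&=-(1{+}a_1)u+\sigma_{30}-x(\dot x+u),\label{u}\\
\dot v&=-(2{+}a_1{+}a_2)v+u+\sigma_{12}-yu-x(w{-}v),\label{v}\\
\dot w&=-(1{+}a_2)w+v-\sigma_{12}+\sigma_{03}-y(\dot y{+}w{-}v).\label{w}
\end{align}
From now on, $O(\cdot)$ is uniform in time as $\epsilon\to0$, and $\simeq$ denotes equality up to $O(\epsilon^4)$. In the same way,
\begin{align}
\dot\sigma_{30}&\simeq a_1u-\sigma_{30}-2x^2\dot x,\label{s30}\\
\dot\sigma_{21}&\simeq a_1v+a_2u+\sigma_{30}-2\sigma_{21}-xy\dot x,\label{s21}\\
\dot\sigma_{12}&\simeq a_1w+a_2v+\sigma_{21}-2\sigma_{12}-xy\dot y,\label{s12}\\
\dot\sigma_{03}&\simeq a_2w+\sigma_{12}-\sigma_{03}-2y^2\dot y.\label{s03}
\end{align}

\emph{Step 3: leading terms.} A periodic solution of $\dot z=-kz+\varphi$, with $k\geq1$, satisfies $\sup|z|\leq\sup|\varphi|$. By (\ref{first}), $\dot x=a_1-x+O(\epsilon^2)$ and $\dot y=a_2+x-y+O(\epsilon^2)$. Comparison with (\ref{intens}) shows that
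\begin{align}\label{xy}
x-\epsilon\xi,\ \ \dot x-\epsilon\dot\xi,\ \ y-\epsilon\zeta,\ \ \dot y-\epsilon\dot\zeta\ \text{ are }O(\epsilon^2).
\end{align}
In particular, the first term of (\ref{D}) is $O(\epsilon^4)$.

Up to $O(\epsilon^3)$, (\ref{u})--(\ref{w}) read $\dot u=-u-\epsilon^2\xi\dot\xi$, $\dot v=-2v+u$ and $\dot w=-w+v-\epsilon^2\zeta\dot\zeta$. The derivatives of $\xi\dot\xi$ and $\zeta\dot\zeta$ are $O(\omega^2)=O(\epsilon)$. The same bound on periodic solutions therefore gives
\begin{align}\label{uvw}
u&=-\epsilon^2\xi\dot\xi+O(\epsilon^3),\qquad v=-\tfrac12\epsilon^2\xi\dot\xi+O(\epsilon^3),\nonumber\\
w&=-\epsilon^2\big(\tfrac12\xi\dot\xi+\zeta\dot\zeta\big)+O(\epsilon^3).
\end{align}
Thus $u,v,w$ are $O(\epsilon^{5/2})$, while $a_1-x$ and $a_2-(y-x)$ are $O(\epsilon^{3/2})$. In products with $u$, $v$ or $w$, we may then replace $a_1$ with $x$ and $a_2$ with $y-x$, at a cost of $O(\epsilon^4)$.

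\emph{Step 4: averaging.} Let $I_1=\epsilon^3\av{\xi\zeta\dot\xi}$ and $I_2=\epsilon^3\av{\xi\zeta\dot\zeta}$. Derivatives of periodic functions average to zero, so (\ref{xy}) and (\ref{uvw}) give
\begin{align*}
&\av{xy\dot x}\simeq I_1,\quad\av{xy\dot y}\simeq I_2,\quad\av{xu}\simeq\av{xv}\simeq0,\\
&\av{xw}\simeq-I_2,\quad\av{yu}\simeq-I_1,\quad\av{yv}\simeq\av{yw}\simeq-\tfrac12I_1.
\end{align*}
Averaging (\ref{s30})--(\ref{s03}) in turn,
\begin{align*}
&\av{\sigma_{30}}\simeq0,\quad\av{\sigma_{21}}\simeq-I_1,\quad\av{\sigma_{12}}\simeq-I_2-\tfrac34I_1,\\
&\av{\sigma_{03}}\simeq\av{a_2w}+\av{\sigma_{12}}.
\end{align*}
Averaging (\ref{u})--(\ref{w}), we then obtain $\av u\simeq0$ and
\begin{align*}
2\av v&\simeq-\av{yv}+\av{\sigma_{12}}-\av{yu}-\av{xw}\simeq\tfrac34I_1,\\
\av w&\simeq\av v-\av{y(w-v)}\simeq\tfrac38I_1.
\end{align*}
Finally, $I_1=-\epsilon^3\eta^2\omega/2=-\eta^2\epsilon^{7/2}/2$. Substitution in (\ref{D}) proves (\ref{gap}).

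\emph{Step 5: a single stream.} Take one Cox stream with intensity $3\epsilon(1+\cos\omega t)$ and uniform phase. Each customer independently selects a station $j\in\{1,2,3\}$ with probability $1/3$. With probability $b_{jk}$, $k\in\{0,2,4,6\}$, it reaches that station through a dedicated chain of $k$ infinite-server stations of rate $\omega$.

Given the phase, independent marking and displacement of a Poisson process \cite[Ch.~5]{LP} show that the three flows into the tandem are independent Poisson processes. Their intensities have the form (\ref{sinus}), with
\begin{align*}
z_j=\sum_kb_{jk}(1+\mathrm i)^{-k}.
\end{align*}
The convex hull of $1$, $-\mathrm i/2$, $-1/4$ and $\mathrm i/8$ contains the disc of radius $1/(8\sqrt2)=\sqrt2\,\eta$ about the origin. The probabilities $b_{jk}$ can therefore be chosen to reproduce (\ref{intens}), and (\ref{conj}) fails at station $3$ of the enlarged network.
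\hfill$\blacksquare$

\end{document}
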